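# A short proof of the Grothendieck–Serre theorem in families

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a reductive group over a connected scheme. Then $G^{\rm ad}=\prod G^i$, where each $G^i$ is the Weil restriction of an absolutely simple group along a connected finite étale cover. The group $G$ is *strongly locally isotropic* if each $G^i$ contains $\mathbb G_m$ Zariski locally on the base. We give a new proof of the main theorem of Fedorov [F, Theorem 1].

**Theorem 1.** *Let $k$ be a field and $R$ a Noetherian semilocal domain that is regular over $k$ (that is, geometrically regular), with fraction field $K$. Let $G$ be a strongly locally isotropic reductive $R$-group and $A$ any $k$-algebra. Then every $G$-torsor over $A\otimes_kR$ that is trivial over $A\otimes_kK$ is trivial.*

The introduction of [F] assumes that $\operatorname{Spec}R$ is "regular over $k$", while the displayed statement calls it a regular scheme over $k$. These conditions agree when $k$ is perfect. For imperfect $k$ the first reading is the correct one: §6.1 gives a counterexample to the second. If $A$ is defined over a perfect subfield of $k$, then Theorem 1 over that subfield covers every regular $R$.

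### Previous proofs

The simple, simply connected case is due to Panin–Stavrova–Vavilov [PSV] and Panin [P], and the general case to Fedorov. The simplest proof I know is that of Česnavičius [Č2, Theorem 6.1], which rests on Česnavičius–Fedorov [ČF, Theorem 4.2]; see also Panin–Stavrova [PS]. Liu's recent proof of the unramified Grothendieck–Serre conjecture [L] also takes the results of [ČF] on $\mathbb P^1$ as input.

The known proofs of Theorem 1 have two halves.

* **Reduction to the line.** A presentation lemma, which needs Bertini theorems over finite fields, fibres a smooth variety into curves. A separate theorem, using another compactification and another Bertini argument, makes the group constant along the curve [P, Č1].
* **Torsors on the line.** One passes to the simply connected cover, using affine Grassmannians [F] or gerbes and $\mathrm{Bun}_G$ [ČF]. One then applies the classification of torsors on $\mathbb P^1$ over an arbitrary field [G1] and the unramifiedness of the Whitehead group [G2, 4.3, 4.5].

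### What is new

The theorem is known; the contribution is a proof that uses none of the results just listed. Two arguments, new to my knowledge, replace them.

1. We compactify the frame torsor of $G$ over the ground field, where an ordinary projective closure suffices, and only then twist it. One intersection with quadrics produces the curve and makes the group constant (Lemma 9). Bertini is needed only over infinite fields.
2. We modify a torsor at infinity by a *general* product of conjugates of one cocharacter (Proposition 6). These products are parametrized by an affine space, so it suffices to find a good one over a finite or algebraically closed field. There $G$ has a Borel subgroup, and the problem reduces to line bundles.

The overall strategy comes from [CTO, PSV, FP], and the substitution $t\mapsto t^d$ comes from [F]. Lemmas 2, 5 and 7 are known, and we reprove them. In §6.2 the same method gives the second theorem of [F].

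## 2. Standard facts

The following classical results are used, along with descent and limit arguments.

**(A)** A Noetherian geometrically regular $k$-algebra is a filtered colimit of smooth $k$-algebras (Popescu; [SP, Tag 07GC]).

**(B)** If $B$ is Noetherian and $\mathcal E\to\mathbb P^1_B$ is affine of finite type, its functor of sections is a $B$-scheme locally of finite type [Gr, §4.c].

**(C)** Let $\lambda$ be a cocharacter of a reductive group $G$ over a local ring $B$. Let $L$ be its centralizer and $U^\pm$ the unipotent radicals of the two opposite parabolics it defines. Then $U^\pm$ are iterated extensions of vector groups and are affine spaces as schemes. Moreover $G(B)=U^+(B)U^-(B)U^+(B)L(B)$ [SGA3, XXVI, 2.1, 2.5, 5.2].

**(D)** The maximal split tori $S$ of a semisimple group over a field $\kappa$ are conjugate over $\kappa$. The relative Weyl group $W=N(S)(\kappa)/Z(S)(\kappa)$ and the space $X_*(S)_{\mathbb Q}$ decompose as $\prod W_j$ and $\bigoplus V_j$, indexed by the isotropic $\kappa$-simple factors. Each $W_j$ acts irreducibly and nontrivially on $V_j$ [BT, §§4–5]. A reductive group over a finite field has a Borel subgroup (Lang).

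**(E)** For split reductive $G_0$, the group $\operatorname{Aut}(G_0)$ is an extension of a constant group $\operatorname{Out}(G_0)$ by $G_0^{\rm ad}$ [SGA3, XXIV, 1.3]. Over a normal Noetherian scheme, the connected components of a torsor under a constant group are finite over the base [SGA3, X, 5.14].

Call a cocharacter of $G^{\rm der}$ *nondegenerate* if, in every geometric fibre, it projects nontrivially to every simple factor of $G^{\rm ad}$. We use isotropy only through the following condition, which is stable under base change:

$$G\text{ has a nondegenerate cocharacter over each local ring of the base.}\tag{$*$}$$

The group in Theorem 1 satisfies $(*)$. Indeed, write $G^i=\operatorname{Res}_{R_i/R}G_i$. An embedding $\mathbb G_m\to G^i$ over $R_{\mathfrak p}$ gives a nontrivial cocharacter of $G_i$ over $R_i\otimes_RR_{\mathfrak p}$. This ring is a domain because $R$ is normal, so the cocharacter is nontrivial in every fibre. The product over $i$ is a cocharacter of $G^{\rm ad}$, and a positive multiple of it lifts to $G^{\rm der}$.

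## 3. Torsors on the affine line

In this section $B$ is a Noetherian ring and $G$ is a smooth affine $B$-group. Torsors are right torsors. For a torsor $E$ on $\mathbb A^1_B$, we write $E(p)$ for its pullback along $t\mapsto p$.

Let $B\langle t\rangle$ be the localization of $B[t]$ at the monic polynomials. A section $\sigma\in E(B\langle t\rangle)$ is defined over $B[t,1/h]$ for some monic $h$. Use it to glue $E$ to the trivial torsor on $\mathbb P^1_B\setminus\{h=0\}$. This gives a torsor $E_\sigma$ on $\mathbb P^1_B$ that extends $E$ and in which $\sigma$ extends across $\infty$. The construction is independent of $h$. It commutes with base change, with change of structure group, and with $t\mapsto t^d$.

A torsor on $\mathbb P^1_B$ under a $B$-torus $T$ has a *degree*, which is a cocharacter of $T$. Namely, étale locally on $B$, each character of $T$ gives a line bundle with locally constant degree, and this defines a map of sheaves $X^*(T)\to\mathbb Z$. For a $T$-torsor $E$ and a cocharacter $\mu$ of $T$, we have

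$$\deg E_{\sigma\mu(t)}=\deg E_\sigma+\mu.\tag{1}$$

**Lemma 2** (cf. [PSV, Proposition 9.6], [ČF, Proposition 3.1]). *Let $\mathcal E$ be a $G$-torsor on $\mathbb P^1_B$ with a section $\varepsilon$ along $\infty$. There is an open subset $O\subset\operatorname{Spec}B$ such that, for any $B$-algebra $B'$, the torsor $\mathcal E_{B'}$ is trivial if and only if $\operatorname{Spec}B'$ maps into $O$.*

*Proof.* By (B), the sections of $\mathcal E$ with value $\varepsilon$ at $\infty$ form a $B$-scheme $O$ locally of finite type. Since $G$ is affine, $G(\mathbb P^1_{B'})=G(B')$. Hence $O(B')$ is a single point if $\mathcal E_{B'}$ is trivial, and is empty otherwise.

The obstruction to lifting a trivialization across a square-zero ideal $I\subset B'$ lies in $H^1(\mathbb P^1_{B'/I},\mathcal O\otimes(\operatorname{Lie}G\otimes_BI))=0$. So $O\to\operatorname{Spec}B$ is a smooth monomorphism, that is, an open immersion. ∎

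The next lemma uses Borel reduction, as in the work of Grothendieck and Harder on $\mathbb P^1$. For our purpose any reduction will do.

**Lemma 3.** *Let $G$ be a reductive group with a Borel subgroup over a field $\kappa$. Let $E$ be a $G$-torsor on $\mathbb A^1_\kappa$ and $\sigma\in E(\kappa(t))$. Then $E_{\sigma\mu(t)}$ is trivial for some cocharacter $\mu$ of $G$.*

*Proof.* Write the Borel subgroup as $TN$, with $T$ a maximal torus and $N$ the unipotent radical. Since $E/TN$ is proper over $\mathbb A^1_\kappa$, its rational section defined by $\sigma$ extends. So $\sigma$ lies in a $TN$-torsor $F\subset E$.

Put $\mu=-\deg(F_\sigma/N)$. By (1), the $T$-torsor $F_{\sigma\mu(t)}/N$ has degree zero. It is therefore trivial over $\bar\kappa$, and hence over $\kappa$ by Lemma 2. Thus $F_{\sigma\mu(t)}$ reduces to an $N$-torsor, which is trivial by (C) and $H^1(\mathbb P^1_\kappa,\mathcal O)=0$. So the induced torsor $E_{\sigma\mu(t)}$ is trivial. ∎

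**Lemma 4.** *Let $G$ be a reductive group over a field $\kappa$, with a nondegenerate cocharacter $\lambda$. For every cocharacter $\mu$ of $G^{\rm der}$, there are $d\ge1$ and $\gamma_1,\dots,\gamma_r\in U^+(\kappa)U^-(\kappa)U^+(\kappa)$ such that*
$$\mu(t)^d=\prod_{i=1}^r\gamma_i\lambda(t)\gamma_i^{-1}.$$

*Proof.* Choose a maximal split torus $S\subset G^{\rm der}$ through which $\mu$ factors. By (D), a conjugate $\lambda'$ of $\lambda$ also factors through $S$. Its component in every $V_j$ is nonzero, so the orbit $W\lambda'$ spans $X_*(S)_{\mathbb Q}$. The sum of this orbit is $W$-invariant, hence zero.

Thus some positive multiple of $\mu$ is an integer combination of elements of $W\lambda'$, and we can make the coefficients nonnegative by adding copies of that zero sum. Each element of $W\lambda'$ has the form $\gamma\lambda\gamma^{-1}$ with $\gamma\in G(\kappa)$. Since $L$ centralizes $\lambda$, (C) lets us take $\gamma\in U^+(\kappa)U^-(\kappa)U^+(\kappa)$. ∎

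**Lemma 5** (Quillen patching [Q], by Vaserstein's argument). *Let $E$ be a $G$-torsor on $\mathbb A^1_B$ that is trivial Zariski locally on $B$. Then $E(0)\simeq E(1)$.*

*Proof.* Let $J$ be the set of $a\in B$ such that $E(t+ay)\simeq E(t)$ over $B[t,y]$. The substitutions $y\mapsto by$ and $t\mapsto t+by$ show that $J$ is an ideal. It suffices to prove $1\in J$ and then set $t=0$, $y=1$. So suppose $E$ is trivial over $B_a[t]$. We show that a power of $a$ lies in $J$.

Present the affine $B[t,y]$-scheme $\operatorname{Isom}(E(t),E(t+y))$ by finitely many equations $P_j(t,y,\mathbf x)=0$. At $y=0$, the identity gives a solution $\mathbf e$ with entries in $B[t]$. The trivialization extends it to a solution $\mathbf e+y\mathbf q(t,y)$ over $B_a[t,y]$.

For large $m$, the tuple $a^m\mathbf q(t,a^my)$ lifts to a tuple $\mathbf q'$ over $B[t,y]$. The polynomials $P_j(t,a^my,\mathbf e+y\mathbf q')$ are divisible by $y$ and killed by some $a^l$. Substituting $a^ly$ for $y$ makes them zero. Hence $a^{m+l}\in J$. ∎

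**Proposition 6.** *Let $G$ be a reductive $B$-group satisfying $(*)$. If a $G$-torsor $E$ on $\mathbb A^1_B$ has a section $\sigma$ over $B\langle t\rangle$, then $E(0)\simeq E(1)$.*

*Proof.* It suffices to show that, for local $B$, the torsor $E(t^m)$ is trivial for some $m\ge1$. Indeed, for general $B$, spreading out and taking a common multiple then gives one $m$ for which $E(t^m)$ is trivial Zariski locally on $B$. Lemma 5 applies to this torsor, and $t\mapsto t^m$ fixes $0$ and $1$.

So let $B$ be local, with residue field $\kappa$, and let $\lambda$ be a nondegenerate cocharacter over $B$.

*Step 1: one good extension over a field.* Let $\delta=\deg(E_\sigma/G^{\rm der})$. The map $\operatorname{rad}G\to G/G^{\rm der}$ is an isogeny of tori. So for some $n\ge1$, the cocharacter $-n\delta$ lifts to a central cocharacter $\nu$ of $G$ over $B$.

Put $\kappa'=\kappa$ if $\kappa$ is finite, and $\kappa'=\bar\kappa$ otherwise. In both cases $G_{\kappa'}$ has a Borel subgroup. Lemma 3 gives a cocharacter $\mu$ over $\kappa'$ such that $E_{\sigma\mu(t)}$ is trivial on $\mathbb P^1_{\kappa'}$. By (1), $\mu$ maps to $-\delta$. Hence $\mu^n\nu^{-1}$ is a cocharacter of $G^{\rm der}_{\kappa'}$.

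*Step 2: a family of extensions.* Lemma 4 gives $d\ge1$ and $\gamma_i\in U^+(\kappa')U^-(\kappa')U^+(\kappa')$ with

$$\mu(t)^{nd}=\nu(t)^d\prod_{i=1}^r\gamma_i\lambda(t)\gamma_i^{-1}.\tag{2}$$

Let $M=(U^+\times U^-\times U^+)^r$, an affine space over $B$. Letting the $\gamma_i$ vary, the right side of (2) defines an element $g\in G(\mathcal O(M)[t,t^{-1}])$. Consider the torsor

$$\mathcal E=E(t^{nd})_{\sigma(t^{nd})g}\quad\text{on }\mathbb P^1_M,$$

and let $O\subset M$ be its open triviality locus from Lemma 2.

At the $\kappa'$-point of $M$ given by (2), $\mathcal E$ is the pullback of the trivial torsor $E_{\sigma\mu(t)}$ along $t\mapsto t^{nd}$. So $O$ has a $\kappa'$-point. It then has a $\kappa$-point: either $\kappa'=\kappa$, or $O_\kappa$ is a nonempty open subset of an affine space over an infinite field.

Lift this point to $M(B)$. The lift lies in $O$ because $B$ is local. Thus $E(t^{nd})$ has a trivial extension to $\mathbb P^1_B$, so it is trivial. ∎

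## 4. Torsors on curves

In this section $R$ is any Noetherian semilocal ring. Its *residue fields* are those at its maximal ideals. An *$R$-curve* is a smooth quasi-projective $R$-scheme of pure relative dimension one.

An $R$-finite closed subscheme $Z$ of a curve has finitely many closed points, all in closed fibres. Any open set containing these points contains an affine neighbourhood of $Z$.

The following lemma is Panin's finite field trick [P], in the form used in [Č1, §6] and [Č2, §3].

**Lemma 7.** *Let $C$ be an $R$-curve with a section $s$, and let $Z\subset C$ be an $R$-finite closed subscheme containing $s$. There are an étale map $C'\to C$ with $C'$ affine, a lift $s'$ of $s$, and an étale $R$-map $t\colon C'\to\mathbb A^1_R$ with $t\circ s'=0$, such that:*

1. *$Z'=Z\times_CC'$ is finite and surjective over $Z$;*
2. *$t$ maps $Z'$ isomorphically onto a closed subscheme $Z_0\subset\mathbb A^1_R$ disjoint from the section $1$;*
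3. *$t^{-1}(Z_0)=Z'$.*

*Proof.* We may assume $C$ is affine. Fix a large integer $e\ge3$. By the Chinese remainder theorem, choose a monic $p\in\mathcal O(C)[u]$ of degree $e$ whose constant term vanishes along $s$, and whose reduction at each closed point $z\in Z$ is:

* separable with $0$ as a root, if $\kappa(z)$ is infinite;
* $u$ times an irreducible polynomial, if $\kappa(z)$ is finite and $z$ lies on $s$;
* irreducible, otherwise.

Put $C'=\{p=0,\ \partial p/\partial u\ne0\}\subset C\times\mathbb A^1$ and $s'=(s,0)$. Since $p$ is separable along $Z$, assertion 1 holds.

For a residue field $\kappa$ of $R$, let $\Lambda_\kappa\subset C'_\kappa$ be defined by the square of the ideal of $Z'_\kappa$. We claim that $\Lambda_\kappa$ embeds in $\mathbb A^1_\kappa\setminus\{1\}$ with $s'\mapsto0$. Recall that, over a perfect field, every thickening of a closed point $z$ in a smooth curve has coordinate ring $\kappa(z)[v]/(v^j)$ for some $j$.

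If $\kappa$ is finite, let $r$ be the number of points of $Z_\kappa$. Besides $s'$, the scheme $Z'_\kappa$ has $r$ points, each of degree at least $e-1$. For large $e$, the line $\mathbb A^1_\kappa$ has at least $r$ points of every such degree. This proves the claim.

If $\kappa$ is infinite, the algebra generators of $\mathcal O(\Lambda_\kappa)$ form an open subset of this vector space. The subset is nonempty over $\bar\kappa$, so it has a $\kappa$-point. An affine change of coordinate proves the claim.

Lift all these embeddings to one function $t\in\mathcal O(C')$. Subtract its value along $s'$, which does not change it on the closed fibres. By Nakayama's lemma, $t$ maps $Z'$ isomorphically onto a closed subscheme $Z_0$, and $t-1$ is a unit on $Z'$.

The differential $dt$ is nonzero at the closed points of $Z'$, so $t$ is étale after shrinking $C'$ around $Z'$. Then $Z'$ is a section of the separated étale map $t^{-1}(Z_0)\to Z_0$, so it is open and closed in $t^{-1}(Z_0)$. Shrink again to remove its complement. ∎

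**Proposition 8.** *Let $C$ be an $R$-curve with a section $s$, and let $Z\subset C$ be an $R$-finite closed subscheme. Let $B$ be a Noetherian $R$-algebra and $G$ a reductive $B$-group satisfying $(*)$. If a $G$-torsor $E$ on $C_B$ is trivial off $Z_B$, then $s^*E$ is trivial.*

*Proof.* Enlarge $Z$ to contain $s$, apply Lemma 7, and base change to $B$. The scheme $C'\times_{\mathbb A^1}C'$ is the disjoint union of the diagonal and a part lying over $\mathbb A^1\setminus Z_0$. So the trivialization of $E$ off $Z$ gives a descent datum for the étale cover $C'\sqcup(\mathbb A^1\setminus Z_0)\to\mathbb A^1$.

We obtain a torsor $F$ on $\mathbb A^1_B$ that is trivial off $Z_0$ and satisfies $t^*F\simeq E|_{C'}$. In particular, $F(0)\simeq s^*E$ and $F(1)$ is trivial. Since $Z_0$ is finite, a monic polynomial vanishes on it. Proposition 6 now gives $F(0)\simeq F(1)$. ∎

## 5. The curve, and the proof of Theorem 1

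Cutting a compactified scheme of isomorphisms is a known way to equate two groups [PSV, Č1]. Here the same cut also replaces the presentation lemma.

**Lemma 9.** *Let $X$ be a smooth integral affine $k$-scheme of positive dimension, $G$ a reductive $X$-group, and $0\ne f\in\mathcal O(X)$. Let $R$ be a Noetherian semilocal $k$-algebra with infinite residue fields, and let $x\in X(R)$. There are an $R$-curve $C$, a section $s$, and a $k$-morphism $q\colon C\to X$ such that*
$$q\circ s=x,\qquad q^*G\simeq(x^*G)_C,\qquad Z=\{q^*f=0\}\text{ is finite over }R.$$

*Proof. Step 1: the frame torsor.* Let $G_0$ be the split $k$-group of the same type as $G$. By (E), a connected component of $\operatorname{Isom}(G_{0,X},G)/G_0^{\rm ad}$ is finite étale over $X$. It is a torsor under its stabilizer $\Gamma\subset\operatorname{Out}(G_0)$, so $\Gamma$ is finite.

Let $P\subset\operatorname{Isom}(G_{0,X},G)$ be the preimage of this component, and $H\subset\operatorname{Aut}(G_0)$ the preimage of $\Gamma$. Then $H$ is a smooth affine $k$-group, $P\to X$ is an $H$-torsor, and $G$ is the twist of $G_0$ by $P$.

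The $k$-scheme $P$ is smooth and affine, of some pure dimension $n\ge1$. Embed it equivariantly as a closed subscheme of a finite-dimensional representation $V$ of $H$. The subscheme $D=\{f=0\}\subset P$ is $H$-stable, of dimension at most $n-1$. Its closure $\bar D$ in the projective completion $\mathbb P(V\oplus k)$ of $V$ is $H$-stable. The boundary $\bar D\setminus D$ has dimension at most $n-2$, and is empty if $n=1$.

*Step 2: twisting.* Let $Q=x^*P$, an $H$-torsor over $R$. For each $H$-scheme $T$ above, put $T'=(Q\times_kT)/H$. Étale locally on $R$, this operation is just base change from $k$ to $R$.

The vector bundle $V'$ is free because $R$ is semilocal. We therefore obtain closed subschemes
$$D'\subset P'\subset\mathbb A^N_R,\qquad \bar D'\subset\mathbb P^N_R,\qquad \bar D'\cap\mathbb A^N_R=D'.$$
Here $P'$ is $R$-smooth of relative dimension $n$, and the fibres of $\bar D'\setminus D'$ have dimension at most $n-2$.

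The projection $P\to X$ induces $q\colon P'\to X$, with $D'=\{q^*f=0\}$. The diagonal map $Q\to Q\times_kP$ induces a section $s\in P'(R)$ with $q\circ s=x$. The $H$-torsor $Q\times_kP\to P'$ maps equivariantly to both $Q$ and $P$, so it is the pullback of each. Hence $q^*G\simeq(x^*G)_{P'}$. Translate so that $s$ is the origin.

*Step 3: cutting.* Let $\kappa$ be a residue field of $R$. Consider tuples $F=(F_1,\dots,F_{n-1})$ of polynomials on $\mathbb A^N_\kappa$ of degree at most $2$ that vanish at the origin. A general tuple has two properties:

(a) the $dF_i$ are independent on $P'_\kappa$ at every point where $F=0$;

(b) the quadratic parts of the $F_i$ have no common zero on $(\bar D'\setminus D')_\kappa$.

For $n=1$ there is nothing to check. For $n\ge2$, condition (a) at the origin is open and nonempty. At any other geometric point, the values and differentials of the $F_i$ can be prescribed freely. Failure of (a) at that point therefore has codimension $(n-1)+2>n$. Failure of (b) at a given point has codimension $n-1>n-2$. Counting dimensions proves the assertion.

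Since the residue fields are infinite, we can choose such a tuple over each of them. Lift these to one tuple $F$ over $R$, again of degree at most $2$ and without constant terms.

By (b), the zero scheme in $\bar D'$ of the degree-two homogenizations of the $F_i$ misses infinity on all closed fibres. By properness it misses infinity altogether. Thus $Z=D'\cap\{F=0\}$ is both projective and affine over $R$, hence finite.

Let $C$ be the open part of $P'\cap\{F=0\}$ where the $dF_i$ are independent in $\Omega_{P'/R}$. It is an $R$-curve. By (a) it contains the closed fibres of $P'\cap\{F=0\}$, so it contains $Z$ and $s$. ∎

**Proof of Theorem 1.** Let $E$ be the given torsor. By a limit argument, we may assume that $A$ is finitely generated. The torsor is trivial over $A\otimes_kR[1/f]$ for some nonzero $f\in R$.

By (A), there are a smooth affine $k$-scheme $X$ and a point $x\in X(R)$ along which $G$, $f$, $E$ and this trivialization all descend. In particular, $E$ comes from a torsor $E_X$ on $X\times_k\operatorname{Spec}A$ that is trivial where $f\ne0$. Replace $X$ by the component containing the image of $x$. If $\dim X=0$, then $f$ is a unit and we are done. So assume $\dim X>0$.

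Let $R(u)$ be the localization of $R[u]$ at the polynomials whose coefficients generate the unit ideal. It is Noetherian and semilocal, with infinite residue fields $\kappa(u)$. Apply Lemma 9 to the image of $x$ in $X(R(u))$. Then apply Proposition 8 to $q^*E_X$, with $B=A\otimes_kR(u)$. This shows that $E$ is trivial over $A\otimes_kR(u)$.

Hence $E$ is trivial over $A\otimes_kR[u,1/g]$ for some $g\in R[u]$ whose coefficients generate the unit ideal. Let $Z\subset\mathbb P^1_R$ be the zero scheme of the homogenization of $g$ in degree $\deg g+1$. It is proper with finite fibres, hence finite over $R$. Its complement is $\operatorname{Spec}R[u,1/g]$.

So the pullback of $E$ to $\mathbb P^1_{A\otimes_kR}$ is trivial off $Z$. Its restriction to the zero section is $E$. Proposition 8, now with $C=\mathbb P^1_R$ and $B=A\otimes_kR$, shows that $E$ is trivial. ∎

## 6. Complements

Neither complement is needed for Theorem 1.

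### 6.1. Regularity must be taken relative to $k$

Let $k=\mathbb F_3(a)$, and let $R$ be the local ring of the curve $y^2=x^3-a$ at the maximal ideal $(y)$. This is a discrete valuation ring. Let $k'=k(a^{1/3})$ and $A=k'[w]$.

Write $x-a^{1/3}=z^2$ and $y=z^3$. Then $R'=k'\otimes_kR$ is the local ring of the cusp $k'[z^2,z^3]$, and
$$A\otimes_kR=R'[w],\qquad A\otimes_kK=k'(z)[w].$$

Consider Schanuel's fractional ideals $I_\pm=(z^2,1\pm zw)$ of $R'[w]$. Their product lies in $R'[w]$ and contains $z^4$ and $1-z^2w^2$. So it is the unit ideal, and $I_+$ is invertible.

Put $\widetilde R=k'[z]_{(z)}$. A generator of $I_+$ would generate $I_+\widetilde R[w]=\widetilde R[w]$, so it would be some $c\in\widetilde R^\times$. Then $(1+zw)/c\in R'[w]$ would give $z/c\in R'$. But no element of $R'$ vanishes to order exactly one.

Thus $I_+\oplus R'[w]$ defines a nontrivial $\mathrm{GL}_2$-torsor over $A\otimes_kR$. It becomes trivial over the principal ideal domain $A\otimes_kK$.

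### 6.2. No isotropy is needed when $A=k$

**Theorem 10** (Fedorov–Panin, Panin; [F, Theorem 2]). *Let $R$ be a regular semilocal domain containing a field, and $G$ any reductive $R$-group. Every generically trivial $G$-torsor over $R$ is trivial.*

*Proof.* Run the proof of Theorem 1 with $A=k$ the prime field. Condition $(*)$ enters only through Proposition 6. That proposition is now applied with $B$ a regular semilocal domain and with $E(1)$ trivial. We show that $E(0)$ is then trivial without $(*)$. As in [FP], we modify along a divisor where $G$ is isotropic.

The group $G$ splits over a finite étale cover $B_1$ of $B$ [SGA3, XXIV, 4.1.5–4.1.6]. Apply Lemma 7 to $\mathbb A^1_B\sqcup\mathbb A^1_{B_1}$, with $Z$ the union of the zero sections and $s$ the first of them. The part of $Z_0$ lying over $B_1$ is a finite étale cover $Y\subset\mathbb A^1_B$ of $\operatorname{Spec}B$ that misses $0$ and splits $G$.

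Write $Y=\{h=0\}$ with $h$ monic of degree $m$. The map $\psi=t^m/h\colon\mathbb P^1_B\to\mathbb P^1_B$ satisfies $\psi(0)=0$, $\psi(\infty)=1$ and $\psi^{-1}(\infty)=Y$. Since $Y$ is étale, the completion of $\mathbb P^1_B$ along $Y$ has coordinate ring $\mathcal O(Y)[[\psi^{-1}]]$.

Step 1 of Proposition 6 gives $n$ and $\nu$ over $B$, and a pair $(\kappa',\mu)$ for each residue field $\kappa$. Let $\lambda$ be the sum of the positive coroots of $G_Y$. It is nondegenerate and conjugate to its inverse. Lemma 4 gives an identity (2) at every point of every $Y_{\kappa'}$. By taking powers, make $d$ the same at all these points and make each $r$ even. By inserting pairs of mutually inverse conjugates of $\lambda$, make $r$ the same too.

Over the affine space $M=\operatorname{Res}_{Y/B}(U^+\times U^-\times U^+)^r$, put
$$g=\nu(\psi)^d\prod_{i=1}^r\gamma_i\lambda(\psi)\gamma_i^{-1}\in G\bigl(\mathcal O(Y_M)((\psi^{-1}))\bigr).$$
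Use the section $\sigma(\psi^{nd})g$ to glue $E(\psi^{nd})$ on $\mathbb P^1_M\setminus Y_M$ to the trivial torsor on the completion along $Y_M$. By formal gluing [BČ, Lemma 2.2.11], this gives a torsor on $\mathbb P^1_M$, compatibly with base change. Its restriction to $\infty$ is the trivial torsor $E(1)$, so Lemma 2 applies.

At each chosen $\kappa'$-point of $M$, the glued torsor is the pullback of $E_{\sigma\mu(t)}$ along $\psi^{nd}$, so it is trivial. As before, its open triviality locus has a point over each residue field of $B$. By the Chinese remainder theorem, it has a $B$-point. Hence $E(\psi^{nd})$ is trivial on $\mathbb P^1_B\setminus Y$. Restricting to $0$ shows that $E(0)$ is trivial. ∎
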